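\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\first}{\operatorname{first}}

\title{Sequentially Exact Parallel Union-Find\\ in Optimal Work and Logarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fedorov, Hashemi, Nadiradze and Alistarh gave a work-efficient, internally-deterministic Union-Find algorithm of depth $\widetilde O(m^{2/3})$ for $m$ edges in random order. We reduce the depth to logarithmic, allow any order, and reproduce far more of the sequential execution. Given $m$ operations on $n$ elements, with linking by rank or by size, we compute every returned representative and every link in $O(m+n)$ expected work and $O(\log(m+n))$ expected depth. In the same depth, and within the sequential running time, we also compute every pointer read and written by path compression. We then tighten the random-order analysis: in the worst case, collision probabilities sum to $\Theta(\log n)$, and the prefix algorithm of Fedorov et al.\ needs $\Theta(\sqrt m)$ iterations. Finally, we construct graphs on which the operations form read-after-write chains of length $m^{1/5}$ even in random order. Thus no polylogarithmic bound holds for this notion of dependence depth.
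\end{abstract}

\section{Introduction}

Many sequential algorithms can be run in parallel without changing what they compute. The usual method is to shuffle the input, show that chains of dependent iterations are short, and run each iteration once its predecessors have finished~\cite{BFGS,BGSS}. Blelloch~\cite{Blelloch} asked how much of this parallelism is present in Union-Find.

Fedorov, Hashemi, Nadiradze and Alistarh~\cite{FHNA} gave a partial answer. Their \emph{prefix algorithm} repeatedly inserts a prefix of the remaining edges in which no two edges try to link the same root. On $n$ vertices and $m$ randomly ordered edges, it has $O(m\alpha(n))$ expected work and $O(m^{2/3}\operatorname{polylog} m)$ depth, and it scales to $O(m^{1/3-\varepsilon})$ threads. They prove it internally deterministic in the sense that the same unions succeed as in a sequential run.

The successful unions form the minimum spanning forest (MSF) when each edge is weighted by its position. So this set alone can already be found in linear work and logarithmic depth~\cite{CKT,PR}. However, the MSF does not say which representative a \texttt{find} returns, which root is linked below which, or what path compression does. We ask whether the \emph{whole execution} can be reproduced at that cost.

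\paragraph{Contribution}
We show that it can, for every input. The \emph{trace} of a run consists of its return values, its links, all parent pointers it reads and writes, and the final data structure. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider sequential Union-Find with path compression and linking by rank or by size. Given any sequence of $m$ \texttt{union} and \texttt{find} operations on $n$ elements, a Las Vegas algorithm for the CRCW PRAM with priority writes computes, in $O(\log(m+n))$ expected depth:
\begin{enumerate}
\item[(a)] all return values and links of the sequential run, with $O(m+n)$ expected work;
\item[(b)] its entire trace, with $O(m+n+W)$ expected work, where $W=O(n+m\alpha(n))$ is the number of pointers that the sequential run follows.
\end{enumerate}
\end{theorem}

Each work bound is linear in the size of the input and output, and the algorithm scales to $(m+n)/\log(m+n)$ threads. In particular, it reproduces a run of Kruskal's algorithm on any sorted edge sequence. Randomness affects only the running time.

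Three observations drive the proof. The rank of a set is its level in Bor\r{u}vka's algorithm. Under linking by size, only logarithmically many comparisons per Bor\r{u}vka cluster can change its root. And once all roots are known, path compression can be resolved one height at a time.

Our second result concerns the parallelism of the operations themselves. The terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:random}
Let the $m$ edges arrive in uniformly random order.
\begin{enumerate}
\item[(a)] For every linking strategy with expected forest height $O(\log n)$, the collision probabilities sum to $O(\log n)$.
\item[(b)] With linking by size or by priority, the prefix algorithm with window size $S$ takes at most $m/S+O(\sqrt m)$ iterations in expectation. If singletons are ordered at random, some graphs require $\Omega(\sqrt m)$ iterations in expectation for every $S$.
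\item[(c)] With linking by size or by rank, the expected dependence depth is $O(\sqrt m\log n)$. There are arbitrarily large graphs on which the dependence depth is at least $m^{1/5}$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

Part (a) improves the $O(\log n\log m)$ bound of~\cite{FHNA} and matches their lower bound for cycles. Part (b) closes their gap between $\Omega(\sqrt{m/\log m})$ and $\widetilde O(m^{2/3})$. Part (c) shows that the usual method cannot give Theorem~\ref{thm:main}.

\paragraph{Related Work}
Simsiri et al.~\cite{Simsiri} process batches of unions work-efficiently, without preserving the sequential forest. The links can be read off the single-linkage dendrogram of the MSF, for which the parallel algorithms in~\cite{DDGG,Pandora} use $O(n\log n)$ work in the worst case. We know of no earlier polylogarithmic-depth algorithm that reproduces sequential path compression.

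The hierarchy we use is the Bor\r{u}vka tree of King~\cite{King}. Closest to our use of it is the \textsc{Pandora} algorithm of Sao, Prokopenko and Lebrun-Grandi\'e~\cite{Pandora}. It climbs the same hierarchy to assign each edge to a chain of the dendrogram, and then sorts the chains. Lemma~\ref{lem:labels} is a form of their decomposition; we avoid both the climbing and the sorting. Packing small trees into words goes back to Gabow and Tarjan~\cite{GT}.

Theorem~\ref{thm:sum} is a backwards analysis in the style of~\cite{Chan}. Lemma~\ref{lem:moment} uses the exploration martingale of Aizenman, Kesten and Newman~\cite{AKN}, and the device of comparing two explorations of a cluster appears in Hutchcroft~\cite{Hutchcroft}. Our dependence lower bound uses the amplifiers of Moore and Shannon~\cite{MS} and Valiant~\cite{Valiant}.

\section{Notation and Preliminaries}\label{sec:prelim}

Write $N=m+n$ and $\lg=\log_2$. Initially every element is a root. A \emph{search} follows parent pointers from an element to its root. It \emph{visits} each non-root node on the way: it reads that node's pointer, and afterwards overwrites it with the root. The operation \texttt{find}$(u)$ returns the result of one search. The operation \texttt{union}$(u,v)$ searches from $u$ and then from $v$. If the roots differ, it \emph{succeeds} and links one below the other. We regard this operation as the edge $(u,v)$.

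Linking by size puts the root of the smaller set below the other. Linking by rank does the same with ranks, which start at zero and increase by one when a root wins a tie. In Theorem~\ref{thm:main}, the first argument wins ties, as in~\cite{FHNA}. Linking by priority compares roots in a fixed total order, chosen independently of the edge order.

The \emph{link forest} records the links and ignores compression. Let $\pi(v)$ be the parent and $\hgt(v)$ the height of $v$ in this forest. Under linking by size or rank, a node of height $r$ has at least $2^r$ nodes in its subtree. Hence heights are at most $\lg n$, and at most $n/2^r$ nodes have height $r$. The final size and rank fields are the subtree sizes and heights of this forest. Intermediate values of the size counters are not part of the trace. The total number $W$ of visits is $O(n+m\alpha(n))$~\cite{TvL}.

\subsection{Definition of Collisions and Dependences}

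For the analysis of collisions, a linking strategy orders the current components, using only the edges inserted so far and its own coins, and it links the smaller component below the larger. Following~\cite{FHNA}, two edges \emph{collide} if each joins two different components and they have the same smaller component.

Dependence depth can be defined in several ways~\cite{FHNA}. We use read-after-write dependences. An operation \emph{depends} on an earlier one if it reads a parent pointer whose value was last changed by that operation. The \emph{dependence depth} is the length of a longest chain in this relation.

\subsection{The Random Process}

In Theorem~\ref{thm:random}, the operations are the edges $\varepsilon_1,\dots,\varepsilon_m$ of a fixed graph, in uniformly random order. \emph{State $t$} is the state after $t$ insertions. For $0\le t\le m-2$, let $p_t$ be the probability that two distinct, uniformly chosen remaining edges collide in state $t$. We often generate the order by giving the edges independent uniform arrival times in $[0,1]$.

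\subsection{Model of Parallelism}\label{sec:model}

We use the CRCW PRAM with priority writes, in which concurrent writes to a cell keep the minimum value. Words have $\Omega(\log N)$ bits and support the standard operations, including multiplication. We rely on the following results.

\begin{enumerate}
\item[(P1)] An MSF can be found in $O(N)$ expected work and $O(\log N)$ expected depth~\cite{PR}. Parallel edges can be removed by subdivision.
\item[(P2)] $O(n)$ keys of magnitude $O(n\log n)$ can be sorted in $O(n)$ expected work and $O(\log n)$ expected depth~\cite{RR}.
\item[(P3)] List ranking, Euler tours, preorder numbers, subtree sizes and heights, and segmented sums and minima take linear work and logarithmic depth~\cite{JaJa}.
\item[(P4)] Prefix sums of $k$ integers of $O(\log k)$ bits take linear work and $O(\log k/\log\log k)$ depth~\cite{CV}. The same bounds suffice to find, for each array entry, the nearest smaller entry to its left~\cite{BSV}.
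\item[(P5)] One processor can store a set of $O(\log n)$ integers, in time linear in its size, so that rank, select and predecessor queries take constant time. The highest set bit of a word can also be found in constant time~\cite{PT}.
\end{enumerate}

Only (P1) and (P2) are randomized. By (P4), \emph{counting sort} of $k=O(N)$ items with $K$ possible keys takes $O(k+K)$ work and $O(K+\log N/\log\log N)$ depth: count the keys in groups of $K$ items sequentially, and take prefix sums of the counts. Prefix sums also let us pack sequential tasks of known length $O(\log n)$ onto processors.

\section{Collision Analysis}

\paragraph{Overview}
We bound $\sum_t p_t$ by following the last edge of the sequence. The same idea bounds the dependence depth. A tight iteration count also requires knowing \emph{when} collisions are likely, and for this we prove a second-moment inequality.

\begin{theorem}\label{thm:sum}
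If the link forest has expected height at most $h$, then $\sum_{t=0}^{m-2}p_t\le 2h$.
\end{theorem}
\begin{proof}
Given state $t$, the pair $(\varepsilon_{t+1},\varepsilon_m)$ is a uniformly random pair of distinct remaining edges. So $p_t$ is the probability that these two edges collide in state $t$. If they do, inserting $\varepsilon_{t+1}$ increases the depth of an endpoint of $\varepsilon_m$ in the link forest. The number of such $t$ is therefore at most twice the final height.
\end{proof}

\begin{theorem}\label{thm:depup}
If the link forest always has height at most $h$, the expected dependence depth is $O(h\sqrt m)$, with or without path compression.
\end{theorem}
\begin{proof}
Say that step $t$ \emph{disturbs} an edge if it changes the pointer of a node that, after this step, is an ancestor of one of the edge's endpoints in the link forest. Here a node counts as its own ancestor. If $\varepsilon_b$ depends on $\varepsilon_t$, then step $t$ disturbs $\varepsilon_b$, because the subtree of a non-root node never grows.

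Each endpoint has at most $h$ non-root ancestors, and each pointer changes at most $h$ times. So $\varepsilon_m$ is disturbed at most $2h^2$ times. For $b>t$, step $t$ is equally likely to disturb $\varepsilon_b$ and $\varepsilon_m$. Hence the expected number of dependent pairs at distance at most $S$ is at most $2h^2S$. A chain has at most $m/S$ longer steps. Take $S=\lceil\sqrt m/h\rceil$, noting that the claim is trivial if $h>\sqrt m$.
\end{proof}

Now fix a priority order, and declare each edge \emph{open} independently with probability $q\in(0,1)$. Order the components of the open graph by their highest vertices. Let $m_C$ be the number of edges from the component $C$ to higher components. Let $d(q)$ be the expected number of ordered pairs of distinct edges $(e,f)$ that join the same two distinct components of the open graph with $e$ and $f$ removed.

\begin{lemma}\label{lem:moment}
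We have $\int_0^1 d(q)\,dq\le m$ and
\[
\E\sum_C m_C^2\;\le\;\frac{6m(1-q)}{q}+2(1-q)^2d(q).
\]
\end{lemma}
\begin{proof}
Fix $e$, and let the other edges arrive at uniform times. The contribution of $(e,f)$ to the integral is the probability that the arrival of $f$ first connects the endpoints of $e$. These events are disjoint for different $f$, which proves the first claim.

Let $\xi_e=1-q$ if $e$ is open, and $\xi_e=-q$ otherwise. Let $Z_C$ be the sum of $\xi_e$ over the edges touching $C$. Let $Z'_C$ be the same sum without the edges to higher components. These omitted edges are closed, so
\begin{equation}\label{eq:diff}
q\,m_C=Z'_C-Z_C.
\end{equation}

Explore the components one at a time, always starting at the highest unexplored vertex, and reveal each edge once. The edges revealed while exploring $C$ are exactly those in $Z'_C$. Before revealing an edge, we know which earlier edges belong to the same exploration, and the new value $\xi_e$ has conditional mean zero. All cross terms therefore vanish, and
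\begin{equation}\label{eq:zprime}
\E\sum_C (Z'_C)^2=q(1-q)m.
\end{equation}

Next, $\sum_C Z_C^2=\sum_{e,f}\xi_e\xi_f\nu_{ef}$, where $\nu_{ef}$ counts the components touching both $e$ and $f$. The terms with $e=f$ contribute at most $2q(1-q)m$ in expectation. For $e\ne f$, condition on all other edges. The conditional expectation of the term is
\[
q^2(1-q)^2\,(\nu^{11}-\nu^{10}-\nu^{01}+\nu^{00}),
\]
where the superscripts give the states of $e$ and $f$. If $\nu^{00}$ is $0$ or $1$, all four values are equal. If $\nu^{00}=2$, then $e$ and $f$ join the same two components, and the other three values are $1$. Thus
\begin{equation}\label{eq:z}
\E\sum_C Z_C^2\le 2q(1-q)m+q^2(1-q)^2d(q).
\end{equation}
By~\eqref{eq:diff}, $q^2m_C^2\le 2Z_C^2+2(Z'_C)^2$. Now apply~\eqref{eq:zprime} and~\eqref{eq:z}.
\end{proof}

\section{Work-Efficient Union-Find}

We first apply the collision analysis to the algorithms of~\cite{FHNA}. We then prove Theorem~\ref{thm:main}, which makes no assumption on the order of operations.

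\subsection{Bounding Contention and Iterations}

Suppose that $T$ threads insert $T$ random edges per round. By Theorem~\ref{thm:sum}, the expected total number of colliding pairs is at most $\binom T2\sum_k p_{kT}=O(T^2\log n)$.

An iteration of the prefix algorithm that starts in state $i$ inspects $\varepsilon_{i+1},\dots,\varepsilon_{i+S}$. If no two of them collide in state $i$, it inserts them all. Otherwise it finds the least $b$ such that $\varepsilon_b$ collides with some $\varepsilon_a$, $i<a<b$, and inserts $\varepsilon_{i+1},\dots,\varepsilon_{b-1}$. We then say that the iteration is \emph{cut at $b$}.

\begin{theorem}\label{thm:iter}
With linking by priority, or by size with any tie-breaking, the expected number of iterations is at most $m/S+O(\sqrt m)$.
\end{theorem}
\begin{proof}
At most $\lceil m/S\rceil$ iterations are not cut, so we count the cuts. Use uniform arrival times. Let $k=\lceil\sqrt m\rceil$, and divide $[0,1]$ into $k$ blocks at the points $\sin^2(j\pi/2k)$, $0<j<k$. The two outer blocks have length $O(1/m)$. An inner block containing $q$ has length $\Delta(q)=O(\sqrt{q(1-q)/m})$.

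Each block boundary separates $\varepsilon_{i+1}$ from $\varepsilon_b$ for at most one cut iteration. The outer blocks contain $O(1)$ edges in expectation. It remains to count the \emph{local} cuts, for which $\varepsilon_{i+1},\dots,\varepsilon_b$ all arrive in one inner block.

Consider first linking by priority. Call $(f,e)$ a \emph{close pair} if both edges arrive in the same inner block, $f$ arrives first, and they collide just before $f$ arrives. In a local cut, let $x$ be the highest vertex of the common smaller component of $\varepsilon_a$ and $\varepsilon_b$. In the sequential process, $x$ is linked at some step $t$ with $i<t\le a$. Just before this step, the component of $x$ is the smaller component of $\varepsilon_t$. It is also the smaller component of $\varepsilon_b$, whose other endpoint is connected to a vertex higher than $x$. So $(\varepsilon_t,\varepsilon_b)$ is a close pair. Different cuts have different $b$, and hence give different pairs.

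Let $c(q)$ be the expected number of ordered pairs $(f,e)$ that collide in the graph formed by the other edges arriving before time $q$. Then $(1-q)^2c(q)=\E\sum_C m_C(m_C-1)$. By Lemma~\ref{lem:moment},
\[
c(q)\le \frac{6m}{q(1-q)}+2d(q).
\]
Conditioning on the arrival time of $f$, the expected number of close pairs is at most
\[
\int_{\text{inner blocks}}c(q)\Delta(q)\,dq
=O(m^{-1/2})\int_0^1\Big(\frac{m}{\sqrt{q(1-q)}}+d(q)\Big)dq=O(\sqrt m).
\]

For linking by size, draw an independent, uniformly random priority order. In a local cut, $\varepsilon_a$ and $\varepsilon_b$ lead from a component $C$ to components $C_a$ and $C_b$, possibly equal, each of size at least $|C|$. With probability at least $1/3$, the new order places $C$ below both. To see this, shrink $C_a$ and $C_b$ to size $|C|$ and use symmetry. In that event, the argument above gives a close pair for the new order, with second edge $\varepsilon_b$. So the expected number of local cuts is at most three times the expected number of close pairs.
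\end{proof}

With $S=\lceil\sqrt m\rceil$, the prefix algorithm thus inspects $O(m)$ edges over $O(\sqrt m)$ iterations, in expectation.

\subsection{Parallel Algorithm}

Call the position of an operation its \emph{time}, and let $F$ be the MSF of the unions weighted by time. Before operation $t$, the sets are the components of $F_{<t}$, the forest of edges of $F$ with time less than $t$. The algorithm has four steps.
\begin{enumerate}
\item Compute $F$ by (P1).
\item Build the Bor\r{u}vka hierarchy of $F$, which names every component at every time.
\item Find the moments at which a named component changes its root.
\item Resolve path compression in order of increasing height.
\end{enumerate}

\paragraph{The Hierarchy}
The \emph{clusters} of level $0$ are the vertices. For a cluster $X$, let $\mu(X)$ be the least time of an edge of $F$ leaving $X$. If there is no such edge, $X$ is \emph{final} and $\mu(X)=m+1$. Every other cluster \emph{selects} the edge of time $\mu(X)$. The groups of level-$j$ clusters connected by selected edges are the clusters of level $j+1$, and are the parents of their members.

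A cluster of level $j$ has at least $2^j$ vertices. So there are at most $2n$ clusters and at most $\lg n+1$ levels. Each group contains exactly one edge selected from both sides, its \emph{founding edge}. We call these two sides the \emph{founders}. From any member of the group, the selected edges lead to the founding edge with decreasing times.

For $1\le t\le m+1$, define the \emph{label}
\[
\Lambda(v,t)=\text{the lowest cluster $X\ni v$ with }\mu(X)\ge t.
\]

\begin{lemma}\label{lem:labels}
\begin{enumerate}
\item[(a)] Vertices $u,v$ are connected in $F_{<t}$ if and only if $\Lambda(u,t)=\Lambda(v,t)$.
\item[(b)] Suppose that an edge of $F$ of time $t$ merges the components labelled $Y$ and $Y'$. If their levels are equal, they are the founders of their parent, which labels the merged component. If $Y$ has the lower level, then $\mu(Y)=t$ and the merged component is labelled $Y'$. No other label changes.
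\end{enumerate}
\end{lemma}
\begin{proof}
(a) No edge of $F_{<t}$ leaves $\Lambda(v,t)$. So if $u$ is connected to $v$, then $\Lambda(u,t)\subseteq\Lambda(v,t)$, and equality follows by symmetry.

For the converse, say that $v\in X$ has \emph{entered} $X$ if all lower clusters containing $v$ have $\mu<t$. We show by induction on the level that the vertices that have entered $X$ are connected in $F_{<t}$. Observe that if an edge of $F_{<t}$ leaves a cluster $Y$, its endpoint in $Y$ has entered $Y$, because the edge also leaves all lower clusters containing that endpoint.

Let $v$ have entered $X$, and let $Y$ be the child of $X$ containing $v$. Then $v$ has entered $Y$, and $\mu(Y)<t$. The selected edges leading from $Y$ to the founding edge all belong to $F_{<t}$. By the observation and the induction hypothesis, they connect $v$ to the founding edge of $X$. This proves the claim, and every vertex labelled $X$ has entered $X$.

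(b) Since $F$ is a forest, the edge $(u,v)$ is selected at exactly one level $j$. Say it is selected by the cluster $Y\ni u$, and let $Y^*\ni v$ be the other level-$j$ cluster. All lower clusters containing $u$ or $v$ have $\mu<t$, so $\Lambda(u,t)=Y$.

If $Y^*$ also selects the edge, then $\Lambda(v,t)=Y^*$. Every child of their parent $X$ has $\mu\ge t$, and the edge lies inside $X$. So $\mu(X)>t$ and $\Lambda(u,t+1)=X$.

Otherwise $\mu(Y^*)<t$, and $\Lambda(v,t)$ has level above $j$. This cluster contains the edge, so its value of $\mu$ exceeds $t$, and $\Lambda(v,t+1)=\Lambda(v,t)$. Finally, only a label with $\mu=t$ can change at time $t$.
\end{proof}

Each cluster $Y$ therefore labels one growing component, from its founding until time $\mu(Y)$. Let $w(Y)$ and $\rt(Y)$ be the size and the root of that component at the end of this period. If $Y$ is not final, we say that it is then \emph{absorbed} by the label of the merged component. A cluster of positive level first absorbs its two founders, and then absorbs other clusters at distinct times.

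\paragraph{Winners}
An absorbed cluster $Y$ \emph{wins} if $\rt(Y)$ is still a root after operation $\mu(Y)$. Exactly one of two founders wins. If $\Lambda(v,t)$ has level $0$, the root of $v$ before operation $t$ is $v$ itself. Otherwise it is
\begin{equation}\label{eq:root}
\rt(Y),\quad\text{where $Y$ is the last winner absorbed by $\Lambda(v,t)$ before time $t$.}
\end{equation}
Among the clusters absorbed by $X$ that share a value of $\lfloor\lg w\rfloor$, call the two earliest \emph{candidates}. There are $O(\log n)$ candidates for each $X$, and they include its founders.

\begin{lemma}\label{lem:winners}
Under linking by rank, the only winner absorbed by a cluster is the founder containing the first argument of the founding edge. Under linking by size, every winner is a candidate.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:labels}(b) and induction on time, the rank of a component equals the level of its label. Indeed, a founding edge merges equal ranks, and any other edge of $F$ attaches a component of lower rank. This gives the first claim.

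If $Y$ is not a candidate, two clusters of size at least $2^{\lfloor\lg w(Y)\rfloor}$ were absorbed before it by the same cluster. Their total size exceeds $w(Y)$, so $Y$ loses.
\end{proof}

\paragraph{Path Compression}
Number the searches in sequential order. Let $\rho_f$ be the result of search $f$, and call $j_f=\hgt(\rho_f)$ its \emph{epoch}. A visit to $v$ is \emph{leading} if it is the earliest visit to $v$ by a search of its epoch.

\begin{lemma}\label{lem:visits}
Suppose that search $f$ visits $v$. If the visit is not leading, it reads $\rho_f$. If it is leading, it reads the result of the leading visit to $v$ with the largest epoch below $j_f$, or $\pi(v)$ if there is none. The value $y$ that it reads satisfies $\hgt(y)>\hgt(v)$, and $f$ next visits $y$ unless $y=\rho_f$.
\end{lemma}
\begin{proof}
Each visit to $v$ writes the current root of $v$. As time passes, this root moves up the path of ancestors of $v$ in the link forest. So the epochs of the visits to $v$ are nondecreasing, and equal epochs mean equal results. Each visit reads the value written by the previous visit, or $\pi(v)$ if it is the first. All these values are proper ancestors of $v$ in the link forest.
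\end{proof}

\subsection{Algorithm Analysis}

Put $\ell=\lceil 3\lg\lg n\rceil$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:build}
Given $F$, the hierarchy and all values $\mu(X)$ can be computed in $O(n)$ expected work and $O(\log n)$ expected depth.
\end{lemma}

\begin{lemma}\label{lem:query}
After a further $O(n)$ expected work and $O(\log n)$ expected depth, one processor can evaluate any label $\Lambda(v,t)$ in constant time.
\end{lemma}
\begin{proof}
Number the clusters in preorder, using (P2) and (P3), and cut this order into blocks of length $\lceil\lg n\rceil$. For a block, let $U$ consist of its clusters and the ancestors of its first cluster. Then $|U|=O(\log n)$. Subtrees are intervals in preorder, so $U$ contains all ancestors of every cluster in the block. We represent subsets of $U$ by bit masks of $O(1)$ words, with bits in preorder.

One processor per block stores the values $\mu(X)$, $X\in U$, using (P5). For each stored value, it computes the mask of the clusters whose $\mu$ is at least that value. For each cluster, it computes the mask of its ancestors, including itself, by adding one bit to the mask of its parent. This takes $O(\log n)$ time per block.

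To evaluate $\Lambda(v,t)$, use the block containing $v$. A rank query for $t$ gives the mask of the clusters with $\mu\ge t$. Intersect it with the ancestor mask of $v$, and return the last cluster in the intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Compute $F$ and apply Lemmas~\ref{lem:build} and~\ref{lem:query}. A non-final cluster $Y$ is absorbed by $\Lambda(u,\mu(Y)+1)$, where $u$ is an endpoint of its selected edge. The absorptions form a forest in which $w(Y)$ is the number of leaves below $Y$. We compute these numbers by (P2) and (P3).

Under linking by rank, Lemma~\ref{lem:winners} names the winners. Under linking by size, sort the absorbed clusters by the pair consisting of the absorbing cluster and $\lfloor\lg w\rfloor$. Segmented minima then give the candidates. For each $X$, store the absorption times of its candidates using (P5). Every cluster $Y$ absorbed by $X$ counts, in constant time, the stored times that are at most $\mu(Y)$. Sort by $X$ and this count, and sum $w$ over each group.

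A scan of the $O(\log n)$ groups of $X$ now gives, for each candidate, the total size absorbed strictly before it. A candidate that is not a founder wins if its size exceeds this total, or if it equals the total and contains the first argument of its edge. The founders are compared with each other. By Lemma~\ref{lem:winners}, we have found all winners. The sequential time spent on $X$ is $O(\log n)$, and is also at most linear in the number of clusters it absorbs. The total work is therefore $O(n)$.

For $X$ of positive level, $\rt(X)=\rt(Y)$, where $Y$ is its last winner. These references form disjoint paths ending at vertices, so list ranking computes all values $\rt(X)$. Store the times of the winners of each cluster using (P5). By~\eqref{eq:root}, the root of any element at any time now takes constant time to find. Querying the arguments of operation $t$ at times $t$ and $t+1$ gives its return value, its link, and the results of its searches. This costs $O(m)$ further work.
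\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Part (a) gives $\pi$ and all results $\rho_f$. By (P2) and (P3), we obtain the heights, the epochs, and the final rank or size fields. The first visit of a search is to its starting node, unless that node is its result. By Lemma~\ref{lem:visits}, all visits to nodes of height $r$ are known once the lower heights have been processed. Call a node \emph{low} if its height is less than $\ell$, and \emph{high} otherwise.

\emph{Low nodes.} Keep a list $L_r$ of known visits for each height $r<\ell$, and one more list for visits to high nodes. Distribute the first visits among these lists by counting sort. Then process $L_0,\dots,L_{\ell-1}$ in turn, as follows. Each table cell is initialized, just before use, by the visits that will use it.

Each visit $(f,v)$ in $L_r$ writes $f$ to $\first[v,j_f]$ by a priority write. This identifies the leading visits. The other visits read $\rho_f$ and end their searches. To find the values read by the leading visits, let $D=\lceil\sqrt{\lg n+1}\rceil$ and write $j_f=aD+b$ with $0\le a,b<D$. We make two passes, each preceded by a counting sort on the relevant digit.
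\begin{enumerate}
\item For $b=0,\dots,D-1$, each leading visit with low digit $b$ reads a cell $Q[v,a]$, initially empty, and overwrites it with $\rho_f$.
\item For $a=0,\dots,D-1$, each leading visit with high digit $a$ that found its cell empty reads a cell $P[v]$, initially $\pi(v)$, and overwrites it with $Q[v,a]$.
\end{enumerate}
In each step, a cell is accessed by at most one visit. The first pass finds the result of the preceding epoch at $v$ if that epoch has the same high digit. The second pass finds it in the remaining cases, or returns $\pi(v)$. By Lemma~\ref{lem:visits}, these are the values read in the sequential run, and $P[v]$ ends as the final pointer of $v$. One more counting sort distributes the ensuing visits among the later lists.

Processing $L_r$ takes $O(|L_r|+D+\ell)$ work and $O(D+\ell+\log N/\log\log N)$ depth. Over all $\ell$ lists, this is $O(W+n)$ work and $O(\log N)$ depth.

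\emph{High nodes.} There are at most $2n/\lg^3 n$ high nodes. Give each a full row $\first[v,\cdot]$ of initially empty cells, one per epoch. Enter the visits from the remaining list by priority writes. Now process the heights $r=\ell,\ell+1,\dots$ in turn.

When we reach height $r$, the rows of the nodes of this height hold exactly their leading visits. This follows by induction, since every visit is either already in the list or follows a leading visit to a lower high node. Using $O(\log^2 n)$ processors per row and one priority write, each nonempty cell finds the preceding nonempty cell. Lemma~\ref{lem:visits} then gives the value $y$ read by its search $f$. If $y\ne\rho_f$, we write $f$ to $\first[y,j_f]$ by a priority write. The last nonempty cell of a row gives the node's final pointer, which is $\pi(v)$ if the row is empty. Roots remain roots.

Each height takes constant depth and $O(n/\log n)$ work, for a total of $O(\log n)$ depth and $O(n)$ work. Finally, output the visits in the list and the successors of the leading visits to high nodes. Each of them obtains the value it reads by one table lookup. Every visit by search $f$ writes $\rho_f$, so the trace is complete.
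\end{proof}

\section{Lower Bounds}

The following two bounds complete the proof of Theorem~\ref{thm:random}.

\subsection{Lower Bound on Number of Iterations}

As in~\cite{FHNA}, assume that the linking strategy orders singleton components uniformly at random.

\begin{theorem}
On a disjoint union of $m/2$ paths with two edges each, the prefix algorithm takes $\Omega(\sqrt m)$ iterations in expectation, for every $S$.
\end{theorem}
\begin{proof}
Call a path \emph{bad} if its middle vertex is the smallest of its three vertices. The edges of a bad path collide until one is inserted, so they are inserted in different iterations.

Take $\lfloor m/s\rfloor$ disjoint blocks of $s=\lfloor\sqrt m\rfloor$ consecutive positions. A given path is bad and has both edges in a given block with probability $\beta=\frac{s(s-1)}{3m(m-1)}$. Two given paths both have this property with probability at most $\beta^2$. Since $m\beta/2\to1/6$, inclusion--exclusion shows that the block contains a bad path with probability at least $1/6-1/72-o(1)$. Each such block has a boundary between iterations in its interior.
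\end{proof}

\subsection{Lower Bound on Dependence Depth}

The idea is to make a random order imitate an adversarial one, using subgraphs that become connected at predictable times. They are constructed in Appendix~\ref{app}.

\begin{lemma}\label{lem:gadgets}
For every large $M$ there are simple graphs $H_1,\dots,H_M$, each with two terminals and $O(M^{3.5})$ edges, with the following property. If all their edges arrive in uniformly random order, then with probability at least $1-2/M$ the terminal pairs become connected in the order $1,\dots,M$.
\end{lemma}

\begin{theorem}
There are arbitrarily large simple graphs on which, for any linking strategy with height $h=O(\log n)$, the dependence depth is at least $m^{1/5}$ with probability $1-o(1)$. This holds with or without path compression.
\end{theorem}
\begin{proof}
Join the graphs of Lemma~\ref{lem:gadgets} in series, so that $H_i$ has terminals $x_{i-1}$ and $x_i$. Then $m=O(M^{4.5})$. Let $e_i$ be the operation that first connects $x_{i-1}$ to $x_i$, and assume that $e_1,\dots,e_M$ occur in this order.

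The root of $x_0$ changes at most $h$ times. So there is a period during which this root is a fixed node $\rho$, and which contains at least $(M-h)/(h+1)$ consecutive operations $e_i$. This number is $\Omega(m^{2/9}/\log m)$, which exceeds $m^{1/5}$ for large $M$. It suffices to show that, within this period, a chain of dependences leads from $e_i$ to $e_{i+1}$.

Let $U$ consist of the component of $x_i$ just before $e_i$, together with all vertices of $H_{i+1},\dots,H_M$. At that moment $U$ is a union of components, and it does not contain $\rho$. Call a pointer an \emph{exit} if it leads from $U$ to its complement. There are no exits before $e_i$.

We claim that any later operation in the period that writes an exit has already read one. For a write by path compression this is clear, since the search went from a node in $U$ to a root outside $U$. Suppose instead that the operation links a root $z\in U$ below a root outside $U$. The component of $z$ does not contain $x_i$, whose root is now $\rho$. So it lies in $(H_{i+1}\cup\dots\cup H_M)\setminus\{x_i\}$, and both endpoints of the inserted edge belong to $U$. One of the two searches ended outside $U$, and hence read an exit.

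By induction, every exit was created by $e_i$ or by an operation reachable from $e_i$ through dependences. Now $e_{i+1}$ has an endpoint in $U$ whose root is $\rho$, so it reads an exit. The first exit it reads was created by an earlier operation, which completes the chain.
\end{proof}

\section{Discussion}

\paragraph{Overview}
The execution of classical Union-Find can be reproduced with optimal work and logarithmic depth on every input. This holds even though its operations can form polynomially long dependence chains in random order. The depth is optimal up to a factor $O(\log\log n)$: parity reduces to connectivity, and requires depth $\Omega(\log n/\log\log n)$ with polynomially many processors~\cite{BH}. Replacing (P1) and (P2) by the algorithms of~\cite{CHL} and~\cite{Cole} removes all randomness, with the same depth and $O(N\log N)$ work.

\paragraph{Future Work}
Like the main theorem of~\cite{FHNA}, Theorem~\ref{thm:main} takes the whole sequence as input. It does not cover batches applied to an existing forest, linking by priority, or path splitting and halving. We have not proved Theorem~\ref{thm:iter} for linking by rank. The exponent of the worst-case dependence depth in random order lies between $1/5$ and $1/2$, and its value remains open.

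\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:build}]
Root the trees of $F$ and write their Euler tours as a string of parentheses, using (P2) and (P3). In each Bor\r{u}vka round, the clusters select their edges by one priority write. Call a node a \emph{head} if it is a root or if its parent edge has not been selected. The new cluster of a node is identified by its nearest head ancestor, possibly the node itself. It remains to find these ancestors.

\emph{The first $\ell$ rounds.} We contract the forest after each round and discard final clusters, so round $j$ has at most $n/2^j$ nodes. Give the opening and closing parentheses of heads the values $+1$ and $-1$, and give all others the value $0$. Let $s_0=0,s_1,s_2,\dots$ be the prefix sums. Suppose that a non-head opens at position $i$, and let $i'<i$ be the last position with $s_{i'}<s_i$. Then its nearest head ancestor opens at position $i'+1$. Deleting the parentheses of the non-heads gives the string of the contracted forest.

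By (P4), each round takes work linear in its number of nodes and depth $O(\log n/\log\log n)$. The total is $O(n)$ work and $O(\log n)$ depth.

\emph{The remaining rounds.} The forest now has $k\le n/\lg^3 n$ nodes. We keep it fixed, mark the edges selected so far, and name each cluster by its head and level. Number the nodes in preorder, and decompose the interval of each subtree into $O(\log n)$ dyadic intervals.

In a round, each unmarked edge offers its time to the heads of its two endpoints by a priority write, and the selected edges are marked. Every head then writes its number into its dyadic intervals, with the maximum retained. The nearest head ancestor of a node is the largest number stored in the $O(\log n)$ dyadic intervals containing that node. One more priority write finds it.

A round takes constant depth and $O(k\log n)$ work. There are at most $\lg n$ rounds, for $O(n)$ work in total. Finally, we compact the table of $O(k\log n)$ cluster names by prefix sums.
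\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadgets}]
A \emph{connector} is a path with two edges. With uniform arrival times, a connector is complete at time $\sqrt q$ with probability $q$, independently of the others. We build series--parallel networks of connectors, which are simple graphs. For such a network, let $g(q)$ be the probability that its terminals are connected at time $\sqrt q$.

Let $\psi=(\sqrt5-1)/2$ and $\delta=1/(6M)$. For $1\le i\le M$, let $q_i=1/3+(2i-1)\delta$. The intervals $[q_i-\delta,q_i+\delta]$ tile $[1/3,2/3]$.

\emph{Placing the threshold.} Adding one connector in series or in parallel changes $y=g(q_i)$ to $q_iy$ or to $q_i+(1-q_i)y$. These maps send $[0,1]$ onto $[0,q_i]$ and $[q_i,1]$. Hence the images of their $k$-fold compositions cover $[0,1]$ by intervals of length at most $(2/3)^k$. Apply a composition whose image contains $\psi$ to a single connector. With $k=O(\log M)$, this gives a network with $|g(q_i)-\psi|\le M^{-2}$.

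Every two-terminal network satisfies the Moore--Shannon inequality~\cite{MS}
\[
g'(q)\ge\frac{g(q)(1-g(q))}{q(1-q)}.
\]
So for an absolute constant $c>0$ and all large $M$,
\[
g(q_i-\delta)\le\psi-c/M,\qquad g(q_i+\delta)\ge\psi+c/M.
\]

\emph{Sharpening the threshold.} Replace the network by two parallel branches, each consisting of two copies of it in series. This multiplies the size by four and replaces $g$ by $\varphi\circ g$, where $\varphi(y)=1-(1-y^2)^2$. The map $\varphi$ is increasing on $[0,1]$, its fixed points there are $0$, $\psi$ and $1$, and $\varphi'(\psi)=4\psi^2>3/2$. Moreover, $\varphi(y)\le2y^2$ and $1-\varphi(y)\le4(1-y)^2$.

After $\log_{3/2}M+O(1)$ replacements, the two probabilities are therefore within $1/8$ of $0$ and of $1$, respectively. After $\lg\lg M+O(1)$ more, they are within $M^{-2}$. The resulting network $H_i$ has $O(M^{\log_{3/2}4}\log^3 M)=O(M^{3.5})$ edges.

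With probability at least $1-2M^{-2}$, the terminals of $H_i$ become connected at a time whose square lies in $(q_i-\delta,q_i+\delta]$. A union bound over $i$ finishes the proof.
\end{proof}

\end{document}
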